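\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\Large On the spectrum of a Schr\"odinger operator with a fast
oscillating periodic potential: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Borisov's description of the spectrum of
$-\frac{d^2}{dx^2}+V(x)+a(x/\e)$, where $V$ has compact support and $a$ is
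periodic. The eigenfunctions at the edges of a lacuna turn the eigenvalue
equation into a first order system with bounded coefficients. A single
averaging lemma for this system yields the number of the eigenvalues, the
criteria for their existence, and the complete asymptotic expansions of the
eigenvalues and eigenfunctions. Two numerical constants in the original
formulas are corrected.
\end{abstract}

\section*{Introduction}

A localized perturbation of a periodic operator on the line preserves the
essential spectrum, but it may create eigenvalues in the lacunas. For distant
lacunas these eigenvalues were counted by Rofe-Beketov, Zheludev and Firsova;
see \cite{GS,Ko} for references and later results. Small perturbations of a
fixed periodic operator are treated in \cite{GS,BG2}. Another line of work
concerns fast oscillations which are themselves localized
\cite{BG1,DVW,Dr,DR}. This paper deals with the operator
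\[
H_\e:=-\frac{d^2}{dx^2}+V(x)+a\Big(\frac{x}{\e}\Big)
\]
in $L_2(\R)$ with domain $W_2^2(\R)$, in which the oscillations fill the whole
line. The functions $V\in C_0^\infty(\R)$ and $a\in C(\R)$ are real, $a$ has
period $1$, and $\e\to+0$. We write $H_0:=-\frac{d^2}{dx^2}+V$.

Borisov \cite{B} expanded the edges of the essential spectrum of $H_\e$,
counted the eigenvalues in the lacunas, and found their complete asymptotic
expansions. We know of no other proof of these results. His argument has three
branches, for the eigenvalues inherited from $H_0$, for the eigenvalue emerging
from zero, and for the finite lacunas. Each branch needs its own resolvent
analysis, formal series and justification. In the last two the formal equations
are overdetermined, and their consistency is checked by long manipulations with
multiple sums.

We treat the three cases at once. A change of unknowns gives the same first
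order system at every edge, and we expand the solutions of two \emph{Cauchy
problems} for it. The recursion for a Cauchy problem is always solvable, and
Gronwall's inequality justifies the result. The eigenvalues correspond to
simple zeros of the Wronskian of the two solutions. Thus neither resolvent
estimates nor consistency identities are needed. The explicit coefficients come
from one Green formula and one Riccati equation.

The tools are classical. Section~2 uses Bloch's form of degenerate perturbation
theory \cite{Bl}, and Lemma~\ref{lm:av} is a linear case of the averaging method
\cite{BM}. The local parameter $k$ and Rouch\'e's theorem are already used in
\cite{B}, and Jost solutions are applied to related problems in \cite{DVW,Ko}.
At the lowest edge our substitution is the usual division by the ground state;
compare \cite{DR}. In a finite lacuna it rests on the fact that the Wronskian of
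the two edge eigenfunctions has no zeros, which is familiar from Darboux
transformations \cite{F}. What we add is the use of these two functions as a
moving frame, and the common treatment of all the edges that results.

Section~1 states the results and Section~2 describes the essential spectrum.
Section~3 contains the reduction to a scalar equation. It is applied to the
semi-infinite lacuna in Section~4 and to the finite lacunas in Sections~5
and~6.

\section{Main results}

Put $\xi=x/\e$ and $\av{f}:=\int_0^1 f\di\xi$. As in \cite{B}, neither $a$ nor
$V$ is identically zero, and $\av{a}=0$. Fix $x_0$ with
$\supp V\subset(-x_0,x_0)$. Let $g$ be the periodic solution of
$\partial_\xi^2g=a$ with $\av{g}=0$, and set
\begin{gather*}
a_n:=\av{a\cos2\pi n\xi},\qquad b_n:=\av{a\sin2\pi n\xi},\qquad
r_n:=\sqrt{a_n^2+b_n^2},
\\
U(x):=\int_{-\infty}^xV(\eta)\di\eta,\qquad
W(f_1,f_2):=f_1f_2'-f_1'f_2.
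\end{gather*}
A prime always means the total derivative in $x$. Statements about a lacuna
refer to a fixed lacuna and to all sufficiently small $\e$. A series in powers
of $\e$ is a \emph{complete expansion} in some norm if, for every $N$, all its
sufficiently long partial sums have error $\Od(\e^N)$.

\begin{theorem}\label{th1}
The essential spectrum of $H_\e$ is
$\bigcup_{n\geqslant0}[\mu_n^+(\e^2),\mu_{n+1}^-(\e^2)]$. For small $t>0$ the
edges are given by convergent series
\[
\mu_0^+(t)=\sum_{i\geqslant1}\mu_{0,i}^+t^i,\qquad
\mu_n^\pm(t)=\frac{\pi^2n^2}{t}+\sum_{i\geqslant0}\mu_{n,i}^\pm t^i .
\]
All the coefficients are determined by \eqref{rec} and \eqref{edges}. In
particular,
\[
\mu_{0,1}^+=-\int_0^1\Big(\int_0^\xi a(\eta)\di\eta
+\int_0^1\eta\,a(\eta)\di\eta\Big)^2\di\xi,\qquad
\mu_{n,0}^\pm=\pm r_n.
\]
The lacuna $(\mu_n^-,\mu_n^+)$ is absent if and only if all the matrices $M_i$
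in \eqref{rec} are scalar.
\end{theorem}

Let $\lambda_0^{(-K)}<\dots<\lambda_0^{(-1)}<0$, $K\geqslant0$, be the
eigenvalues of $H_0$, with real normalized eigenfunctions $\psi^{(j)}$. We call
$V$ \emph{resonant} if $\psi''=V\psi$ has a nontrivial solution which is
constant on each half-line $\pm x\geqslant x_0$. Such a real solution with
$\psi(x_0)^2+\psi(-x_0)^2=1$ is denoted by $\psi^{(0)}$. The numbers
\[
E_j:=4\av{g^2}\int_\R\Big|\frac{d\psi^{(j)}}{dx}\Big|^2\di x
\]
are positive, since $a\not\equiv0$ and $V\not\equiv0$.

\begin{theorem}\label{th2}
The lacuna $(-\infty,\mu_0^+)$ contains exactly $K+1$ eigenvalues of $H_\e$ if
$V$ is resonant, and exactly $K$ otherwise. They are simple and have complete
expansions in powers of $\e$. For $j=-K,\dots,-1$,
\begin{equation}\label{lj}
\lambda_\e^{(j)}=\lambda_0^{(j)}+\mu_0^+(\e^2)-\e^4E_j+\Od(\e^5).
\end{equation}
In the resonant case the remaining eigenvalue is
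\begin{equation}\label{l0}
\lambda_\e^{(0)}=\mu_0^+(\e^2)-\e^8E_0^2+\Od(\e^9).
\end{equation}
\end{theorem}

Now let $n\geqslant1$ and $r_n>0$. Let $\phi$ be a real periodic or antiperiodic
eigenfunction of $-\frac{d^2}{dx^2}+a(x/\e)$ at the edge $\mu_n^+$, and let
$\vartheta$ solve the same equation with $W(\phi,\vartheta)=1$. Regarding both
as functions of $x$, we define on $L_2(-x_0,x_0)$ the operator
\[
(Tf)(x):=\frac12\int_{-x_0}^{x_0}
\big(\phi(x)\vartheta(\eta)-\vartheta(x)\phi(\eta)\big)
\sgn(x-\eta)f(\eta)\di\eta.
\]
Any two solutions with Wronskian $1$ give the same kernel, so $T$ is the
operator $\e T_{14}^+$ of \cite{B}.

\begin{theorem}\label{th3}
Let $n\geqslant1$ and $r_n>0$. In $(\mu_n^-,\mu_n^+)$ the operator $H_\e$ has at
most one eigenvalue $\lambda_{\e,-}=\mu_n^-+o(1)$, at most one eigenvalue
$\lambda_{\e,+}=\mu_n^++o(1)$, and no others. These eigenvalues are simple.
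\begin{enumerate}
\item[(1)] $\lambda_{\e,-}$ exists if and only if $\int_\R V\di x\geqslant0$.
\item[(2)] $\lambda_{\e,+}$ exists if and only if
$\int_\R\phi\,(I+VT)^{-1}V\phi\di x<0$.
\end{enumerate}
\end{theorem}

In Section~3 we attach to each edge $\mu_n^\pm$ a real number with a complete
expansion $\sum_{i\geqslant2}\e^i\tau_i^\pm$. If $\lambda_{\e,\pm}$ exists, this
number is the rate of exponential decay of the eigenfunction.

\begin{theorem}\label{th4}
Let $n\geqslant1$ and $r_n>0$. Then
\begin{gather}
\tau_2^\pm=\mp\frac{r_n}{4\pi^2n^2}\int_\R V\di x,\qquad\tau_3^\pm=0,
\label{t2}
\\
\tau_4^\pm=\mp\frac{r_n}{16\pi^4n^4}\int_\R\big(V^2\mp2r_nU^2\big)\di x
\qquad\text{if }\int_\R V\di x=0.\label{t4}
\end{gather}
Suppose that $\tau_\nu^\pm$ is the first nonzero coefficient; at the left edge
there always is one, and $\nu\in\{2,4\}$. Then $\lambda_{\e,\pm}$ exists if and
only if $\tau_\nu^\pm>0$. In this case it has a complete expansion
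$\pi^2n^2\e^{-2}+\sum_{i\geqslant0}\e^i\lambda_{i,\pm}$, and
\begin{equation}\label{lpm}
\lambda_{\e,\pm}=\mu_n^\pm(\e^2)\mp
\frac{2\pi^2n^2(\tau_\nu^\pm)^2}{r_n}\,\e^{2\nu-2}+\Od(\e^{2\nu-1}).
\end{equation}
\end{theorem}

The expansions of the eigenfunctions are given in Theorem~\ref{th:ef} and at the
end of Section~4.

\begin{remark}\label{rm}
These four theorems cover Theorems 1.1--1.7 of \cite{B}. Formula \eqref{edges}
replaces the recursion given there for the same Taylor coefficients. In \cite{B}
the $\tau_i^\pm$ are defined through a formal solution, and Lemma~\ref{lm:id}
shows that this definition agrees with ours. The values of $\tau_2^\pm$ and
$\tau_4^\pm$ printed in the arXiv version are, however, $4$ and $64$ times
\eqref{t2} and \eqref{t4}. The cause is Lemma~7.1 of that paper, where the
solution $\frac14\int\sgn(x-\eta)f(\eta)\di\eta$ of $2u'=f$ is written without
the factor $\frac14$. The signs of $\tau_2^\pm$ and $\tau_4^\pm$ are not
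affected. Also, by \eqref{lpm} the coefficient of $\e^{2\nu-2}$ involves
$\mu_{n,\nu-1}^\pm$, as in \cite[Lemma~7.4]{B}; this index is misprinted in
\cite[Theorem~1.7]{B}.
\end{remark}

\section{Essential spectrum}

We use two standard facts \cite[Sections XIII.4, XIII.16]{RS}. First, the
relatively compact perturbation $V$ does not change the essential spectrum.
Second, the spectrum of $-\frac{d^2}{dx^2}+a(x/\e)$ is
$\bigcup_n[\mu_n^+,\mu_{n+1}^-]$, where, with $t=\e^2$, the numbers $t\mu_n^\pm$
are the successive eigenvalues of $-\partial_\xi^2+ta$ under the condition
$f(\xi+1)=(-1)^nf(\xi)$. By the minimax principle, $t\mu_n^\pm$ are the only
ones that tend to $\pi^2n^2$ as $t\to0$.

Let $\Phi_0:=1$ for $n=0$, and let $\Phi_0$ be the row
$\sqrt2(\cos\pi n\xi,\ \sin\pi n\xi)$ for $n\geqslant1$. For a continuous $f$
with the above periodicity, let $L_n[f]$ be the solution $u$, with the same
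periodicity, of
\[
-\partial_\xi^2u-\pi^2n^2u=f-\Phi_0\av{\Phi_0^\top f},\qquad
\av{\Phi_0^\top u}=0.
\]
The operator $L_n$ is bounded from $C[0,1]$ to $C^2[0,1]$. For small complex $t$
the contraction principle therefore gives a solution of
\[
\Phi=\Phi_0+L_n[\Phi M-ta\Phi],\qquad M:=t\av{a\Phi_0^\top\Phi},
\]
which is holomorphic in $t$ with values in $C^2[0,1]$ and real for real $t$. The
Taylor coefficients of $M$ and $\Phi$ are
\begin{equation}\label{rec}
M_i=\av{a\Phi_0^\top\Phi_{i-1}},\qquad
\Phi_i=L_n\Big[\sum_{j=1}^i\Phi_{i-j}M_j-a\Phi_{i-1}\Big],\qquad i\geqslant1.
\end{equation}
Since $\av{\Phi_0^\top\Phi}=I$, the components of $\Phi$ are independent and
$\Phi M-ta\Phi$ is orthogonal to $\Phi_0$. Hence
$(-\partial_\xi^2+ta)\Phi=\Phi(\pi^2n^2+M)$. For real $t$ the matrix
$\pi^2n^2+M$ thus represents a self-adjoint operator on an invariant subspace,
so it is diagonalizable with real eigenvalues. We obtain
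\begin{equation}\label{edges}
t\mu_0^+=M\quad(n=0),\qquad
t\mu_n^\pm=\pi^2n^2+\tfrac12\big(\tr M\pm\sqrt\Delta\big)\quad(n\geqslant1),
\end{equation}
where $\Delta:=(\tr M)^2-4\det M$ is nonnegative for real $t$ of both signs. If
$\Delta\not\equiv0$, its zero at $t=0$ has even order, so it has a holomorphic
square root which is positive for small $t>0$. By diagonalizability,
$\Delta\equiv0$ means that $M(t)$ is scalar, that is, that all $M_i$ are scalar.
This is the condition stated in \cite{B}, whose recursion coincides with
\eqref{rec} as long as the $M_j$ are scalar.

For $n=0$ we have $M_1=0$, $\Phi_1=g$ and
$M_2=\av{ag}=-\av{(\partial_\xi g)^2}$, which is the stated value of
$\mu_{0,1}^+$. For $n\geqslant1$ the matrix
$M_1=\left(\begin{smallmatrix}a_n&b_n\\b_n&-a_n\end{smallmatrix}\right)$ has the
eigenvalues $\pm r_n$. Theorem~\ref{th1} is proved.

If $r_n>0$, the eigenvalues of $M/t$ are simple at $t=0$, so its eigenvectors
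can be chosen holomorphic. Consequently the real normalized eigenfunctions at
$\mu_n^\pm$, like the one at $\mu_0^+$, are holomorphic in $t$ with values in
$C^2[0,1]$.

\section{Reduction to a scalar equation}

Fix an edge $\mu$, either $\mu_0^+$ or $\mu_n^\pm$ with $r:=r_n>0$. Let
$\sigma=\pm1$ be the sign in its superscript, and let $\phi(\xi)$ be its real
eigenfunction with $\av{\phi^2}=1$. We study the equation
\begin{equation}\label{eq}
-u''+\big(V(x)+a(\xi)\big)u=\lambda u,\qquad\lambda=\mu-\sigma k^2,
\end{equation}
and write $q:=V+\sigma k^2$.

If $n=0$, then $\phi=1+\e^2g+\Od(\e^4)$, and we put
\[
h:=1,\quad\chi:=0,\quad\rho:=\phi^{-2},\qquad
v:=u/\phi,\quad w:=W(\phi,u).
\]
If $n\geqslant1$, let $\mu_*$ be the opposite edge of the lacuna and $\phi_*$ its
normalized eigenfunction. Then $\gamma:=\mu-\mu_*=2\sigma r+\Od(\e^2)$. As
$\phi$ and $\phi_*$ are orthonormal, after a choice of sign we have in
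$C^2[0,1]$, for some constant $\alpha$,
\begin{equation}\label{cs}
\phi=\sqrt2\cos(\pi n\xi+\alpha)+\Od(\e^2),\qquad
\phi_*=\sqrt2\sin(\pi n\xi+\alpha)+\Od(\e^2).
\end{equation}
In this case we put
\begin{gather*}
h:=\frac{\e}{2\pi n},\qquad\omega:=hW(\phi,\phi_*)=1+\Od(\e^2),\qquad
\chi:=\frac{\phi_*}{\omega},\qquad\rho:=\gamma\chi^2,
\\
v:=\frac h\omega W(u,\phi_*),\qquad w:=hW(\phi,u).
\end{gather*}

\begin{lemma}\label{lm:sys}
In both cases the map $(u,u')\mapsto y:=(v,w)^\top$ has determinant $h$, and
$u=\phi v+\chi w$. It transforms \eqref{eq} into
\begin{equation}\label{sys}
y'=hAy,\qquad
A:=\begin{pmatrix}-q\phi\chi&\rho-q\chi^2\\ q\phi^2&q\phi\chi\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are immediate from the definitions. Differentiating the
Wronskian gives $w'=hq\phi u$. For $n=0$ we have $v'=\phi^{-2}w$. For
$n\geqslant1$ we have $\omega'=h\gamma\phi\phi_*$ and
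$(\omega v)'=h(\gamma-q)\phi_*u$. Therefore
$v'=h\chi\big(\gamma(u-\phi v)-qu\big)=h(\rho w-q\chi u)$.
\end{proof}

The matrix $A$ is traceless, smooth in $x$ and $1$-periodic in $\xi$. It is
holomorphic in $(\e^2,k^2)$ with values in $C^2[0,1]$; for $\omega$ this follows
from the formula for $\omega'$. Note that $hA$ does not depend on $\xi$ when
$\e=0$. We set
\begin{align*}
&B_0:=1,&&R^2:=1+\max|V|&&\text{for }n=0,
\\
&B_0:=2r-k^2,&&R^2:=3r/2&&\text{for }n\geqslant1.
\end{align*}
Below, $k$ ranges over a complex disc slightly larger than $\{|k|\leqslant R\}$,
on whose closure $B_0\ne0$. All estimates are uniform in $k$.

\begin{lemma}\label{lm:fl}
With $V$ replaced by $0$, the system \eqref{sys} has a solution
$\E^{\tau x}p(\xi,\e,k)$, where $p$ is $1$-periodic in $\xi$. The functions
$\tau$ and $p\in C^2[0,1]$ are holomorphic in $(\e,k)$ for small $\e$, and real
for real arguments. The function $\tau$ is odd in $k$, and
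\begin{equation}\label{fl}
\tau=hk\big(\sqrt{B_0}+\Od(\e h)\big),\qquad
p=\big(1,\ \sigma k/\sqrt{B_0}\big)^\top+\Od(\e hk).
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial_\xi Y=\e hAY$ and $Y(0)=I$. Then $Y=I+\Od(\e h)$ on $[0,1]$, and
$\det Y=1$. Hence $\Lambda:=(\e h)^{-1}\log Y(1)$ is holomorphic in $(\e,k^2)$
and traceless, and
\[
\Lambda=\av{A}+\Od(\e h)
=\sigma\begin{pmatrix}0&B_0\\k^2&0\end{pmatrix}+\Od(\e h).
\]
At $k=0$ the constant vector $(1,0)^\top$ solves the system, so the first column
of $\Lambda$ vanishes. Thus $-\det\Lambda=k^2B(\e,k^2)$ with a holomorphic
$B=B_0+\Od(\e h)$. The matrix $\Lambda$ has the eigenvalue $k\sqrt B$ with the
eigenvector $p(0):=\big(1,\ (k\sqrt B-\Lambda_{11})/\Lambda_{12}\big)^\top$. Take
\[
\tau:=hk\sqrt B,\qquad p(\xi):=\E^{-\e\tau\xi}Y(\xi)p(0).
\]
The remainder in the formula \eqref{fl} for $p$ is $\Od(\e h)$, is holomorphic,
and vanishes at $k=0$. So it is $\Od(\e hk)$.
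\end{proof}

We define the Jost solutions $y^\pm$ of \eqref{sys} and the Jost function $F$ by
\begin{equation}\label{jost}
y^\pm=\E^{\mp\tau x}p(\xi,\e,\mp k)\ \text{ for }\pm x\geqslant x_0,\qquad
F(\e,k):=\det(y^+,y^-).
\end{equation}
Since $\tr A=0$, the function $F$ does not depend on $x$. It is holomorphic in
$k$ and real for real $k$. For $0<k\leqslant R$ we have $\tau>0$, so the
solutions with $u$ square integrable near $\pm\infty$ are precisely the
multiples of $y^\pm$. Hence, \emph{for $0<k\leqslant R$, the number
$\mu-\sigma k^2$ is an eigenvalue of $H_\e$ if and only if $F(\e,k)=0$, and such
an eigenvalue is simple.}

By a \emph{two-scale series} we mean $\sum_{j\geqslant0}\e^jy_j(x,\xi)$, where
the $y_j$ are smooth in $x$ with values in the $1$-periodic $C^2$ functions of
$\xi$. The prime acts on it as $\partial_x+\e^{-1}\partial_\xi$.

\begin{lemma}\label{lm:av}
A two-scale series solving \eqref{sys} formally is uniquely determined by its
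mean $\av{y}$ at one point $x$, and this mean is arbitrary. The functions $y^\pm$
have complete two-scale expansions in $C^2(Q)$ for every segment $Q$. These
expansions solve \eqref{sys} formally and satisfy \eqref{jost} term by term.
Moreover, $F$ has a complete expansion $\sum_{j\geqslant0}\e^jF_j(k)$. All the
coefficients are holomorphic in $k$.
\end{lemma}

\begin{proof}
Write $hA=\sum\e^iA_i$. The formal equations are $\partial_\xi y_0=0$ and
\begin{equation}\label{av1}
\partial_\xi y_{j+1}=\sum_{i=0}^jA_iy_{j-i}-\partial_xy_j,\qquad j\geqslant0.
\end{equation}
As $A_0$ is independent of $\xi$, the right-hand side has zero mean exactly when
\begin{equation}\label{av2}
\partial_x\av{y_j}=A_0\av{y_j}+\sum_{i=1}^j\av{A_iy_{j-i}}.
\end{equation}
The linear equation \eqref{av2} determines $\av{y_j}$ from its value at one
point, and then \eqref{av1} determines $y_{j+1}-\av{y_{j+1}}$. This proves the
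first claim.

The Taylor series in $\e$ of $\E^{\mp\tau x}p(\xi,\e,\mp k)$, taken with $\xi$
fixed, is a formal solution on $\pm x\geqslant x_0$. By the first claim it
extends to a formal solution on $\R$, whose coefficients are holomorphic in $k$.
Truncate it after the term $\e^N$, put $\xi=x/\e$, and subtract the result from
$y^\pm$. The difference $z$ satisfies
\[
z'=hAz+f,\qquad z(\pm x_0)=\Od(\e^{N+1}),
\]
where $f=\Od(\e^N)$ and $f'=\Od(\e^{N-1})$ on every segment. Since $hA$ is
bounded, Gronwall's inequality gives $z=\Od(\e^N)$ on $Q$. The equation then
gives $z'=\Od(\e^N)$ and $z''=\Od(\e^{N-1})$. To expand $F$, evaluate the
determinant at $x=0$, where $\xi=0$ for all $\e$.
\end{proof}

A dot will denote the derivative in $k$.

\begin{lemma}\label{lm:zero}
Suppose that all zeros of $F_0$ in $[0,R]$ are simple. Near each such zero $k_0$
the function $F(\e,\cdot)$ has exactly one zero $k_\e$, and it has no other zeros
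in $[0,R]$. The number $k_\e$ is real, has a complete expansion in powers of
$\e$, and satisfies
\begin{equation}\label{newton}
k_\e-k_0=-\frac{F(\e,k_0)}{\dot F_0(k_0)}\big(1+\Od(\e)\big)=\Od(\e).
\end{equation}
\end{lemma}

\begin{proof}
The count follows from $F=F_0+\Od(\e)$ and Rouch\'e's theorem. The zero is real
because nonreal zeros occur in conjugate pairs. By Cauchy's estimates the
expansion of $F$ may be differentiated in $k$. Inserting it into
$k_\e=\frac1{2\pi\mathrm{i}}\oint k\dot FF^{-1}\di k$, where the integral is over
a small fixed circle about $k_0$, we get the expansion of $k_\e$. The mean value
theorem gives \eqref{newton}.
\end{proof}

Thus each $k_0$ produces an eigenvalue $\mu-\sigma k_\e^2$ exactly when $k_\e>0$,
and this eigenvalue has a complete expansion. So does
$\tau_\e:=\tau(\e,k_\e)$. The coefficients are computed from \eqref{av1} and
\eqref{av2} by solving $\sum\e^jF_j(k)=0$ in power series. The next statement
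describes the eigenfunction $u_\e=\phi v+\chi w$.

\begin{theorem}\label{th:ef}
Let $k_\e$ be as in Lemma~\ref{lm:zero}. The solution $y_\e:=y^-|_{k=k_\e}$ has a
complete two-scale expansion in $C^2(Q)$ for every segment $Q$. The identities
\begin{equation}\label{tail}
y_\e=c_\pm(\e)\,\E^{-\tau_\e|x|}p(\xi,\e,\mp k_\e),\qquad\pm x\geqslant x_0,
\end{equation}
hold both exactly and term by term. Here the $c_\pm$ have complete expansions
with nonzero leading terms.
\end{theorem}

\begin{proof}
Substitute the expansion of $k_\e$ into those of $y^\pm$. We have $c_-=1$, and
$y^-=c_+y^+$ because $F(\e,k_\e)=0$. The leading terms of $y^\pm$ are nonzero
vectors, so evaluation at $x=0$ gives the expansion of $c_+$. The identity holds
term by term because two-scale coefficients are unique. Indeed, if $f$ is
periodic in $\xi$ and $f(x,x/\e)\to0$ for some $x\ne0$, then letting $\e\to0$
along $x/\e\in\xi+\mathbb{Z}$ gives $f(x,\xi)=0$.
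\end{proof}

In particular, let $0\leqslant\zeta\leqslant1$ be a smooth cut-off function equal
to $1$ near $0$ and to $0$ for $|x|\geqslant x_0$. Dividing $u_\e$ by the first
factor below, we obtain the form of the expansion used in \cite{B}:
\begin{equation}\label{ansatz}
u_\e\sim\big(\zeta+(1-\zeta)\E^{-\tau_\e|x|}\big)
\sum_{i\geqslant0}\e^i\psi_i(x,\xi).
\end{equation}
Here $\psi_i(x,\xi+1)=(-1)^n\psi_i(x,\xi)$, and the $\psi_i$ are independent of
$x$ on each half-line $\pm x\geqslant x_0$.

\section{Eigenvalues in the semi-infinite lacuna}

We prove Theorem~\ref{th2}, so $n=0$ and $\sigma=h=1$. Since
$H_\e\geqslant\mu_0^+-\max|V|$, every eigenvalue in the lacuna has $0<k<R$.

By \eqref{av2} and \eqref{fl}, the leading term of $y^\pm$ is
$(f_\pm,f_\pm')^\top$, where $f_\pm''=(V+k^2)f_\pm$ and $f_\pm=\E^{\mp kx}$ for
$\pm x\geqslant x_0$. Hence $F_0=W(f_+,f_-)$. Its zeros in $[0,R]$ are the $K$
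numbers $|\lambda_0^{(j)}|^{1/2}$ and, exactly in the resonant case, the number
$0$. Let $k_0$ be one of them, so that $f_+$ is a nonzero real multiple of $f_-$.
Then $W(\dot f_+,f_-)=f_+f_-$ at $x_0$, $W(f_+,\dot f_-)=f_+f_-$ at $-x_0$, and
$W(f_+,\dot f_-)'=2k_0f_+f_-$. Therefore
\[
\dot F_0(k_0)=(f_+f_-)(x_0)+(f_+f_-)(-x_0)
+2k_0\int_{-x_0}^{x_0}f_+f_-\di x\ne0.
\]
So Lemma~\ref{lm:zero} applies, and it remains to find the first correction to
$k_0$.

Let $\psi=\psi^{(j)}$ correspond to $k_0$, with $j=0$ if $k_0=0$. Let $y$ be the
two-scale series of $y_\e$, multiplied by a constant so that its leading term is
$(\psi,\psi')^\top$. We calculate with formal series. In the present case
\[
A=\begin{pmatrix}0&\phi^{-2}\\q\phi^2&0\end{pmatrix},\qquad
\av{A}=\begin{pmatrix}0&m\\q&0\end{pmatrix},\qquad
\widetilde A:=A-\av{A}=\Od(\e^2),
\]
where, because $\av{\phi^2}=1$,
\[
m:=\av{\phi^{-2}}=1+\av{(\phi-\phi^{-1})^2}=1+4\e^4\av{g^2}+\Od(\e^6).
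\]
Put $\bar y=(\bar v,\bar w)^\top:=\av{y}$ and $\widetilde y:=y-\bar y$. The system
splits into
\[
\partial_\xi\widetilde y=\e\big(\widetilde A\bar y+A\widetilde y
-\av{A\widetilde y}-\partial_x\widetilde y\big),\qquad
\bar y'=\av{A}\bar y+\av{\widetilde A\widetilde y}.
\]
The first equation shows, order by order, that $\widetilde y=\Od(\e^3)$. The
second then reads
\begin{equation}\label{mass}
\bar v'=m\bar w+\Od(\e^5),\qquad\bar w'=(V+k_\e^2)\bar v+\Od(\e^5).
\end{equation}
Together with $\psi''=(V+k_0^2)\psi$ this gives the Green formula
\begin{equation}\label{green}
(\psi\bar w-\psi'\bar v)'
=(k_\e^2-k_0^2)\psi\bar v-(m-1)\psi'\bar w+\Od(\e^5).
\end{equation}

Let $k_0>0$. By \eqref{tail}, all the coefficients of $y$ decay exponentially.
Integrating \eqref{green} over $\R$, we get
$(k_\e^2-k_0^2)(1+\Od(\e))=\e^4E_j+\Od(\e^5)$. This is \eqref{lj}.

Let $k_0=0$. We integrate \eqref{green} over $[-x_0,x_0]$. At $\pm x_0$ we have
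$\psi'=0$ and, by \eqref{tail} and \eqref{mass},
$m\bar w=\mp\tau_\e\bar v+\Od(\e^5)$. With the normalization of $\psi^{(0)}$ this
yields
\[
-\tau_\e\big(1+\Od(\e)\big)=\Od(k_\e^2)-\e^4E_0+\Od(\e^5).
\]
Here $\tau_\e=k_\e(1+\Od(\e))$ and $k_\e=\Od(\e)$. Hence
$k_\e=\e^4E_0+\Od(\e^5)>0$. The additional eigenvalue therefore exists and
satisfies \eqref{l0}. Theorem~\ref{th2} is proved.

We add two facts about the eigenfunctions. First, the coefficient of $\e$ in
$\phi v$ solves the equation for $\psi$, by \eqref{mass}. By \eqref{tail} it
decays if $k_0>0$, and it is constant on both half-lines if $k_0=0$. So it is a
multiple of $\psi$, and after a change of normalization the expansion of the
eigenfunction is $\psi(x)+\sum_{i\geqslant2}\e^iu_i(x,\xi)$. Second, for $k_0>0$
this expansion holds in $W_2^2(\R)$. Indeed, the remainder of order $N$ in the
expansion of $\E^{-\tau_\e|x|}$ in \eqref{tail} is $\Od(\e^N\E^{-k_0|x|/2})$,
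together with its derivatives.

\section{Existence of the eigenvalues in a finite lacuna}

From now on $n\geqslant1$. Then $A_0=0$, so the leading terms of $y^\pm$ are
constant, and \eqref{fl} gives
\[
F_0(k)=\frac{2\sigma k}{\sqrt{2r-k^2}}.
\]
Its only zero is $k_0=0$, and this zero is simple. By Lemma~\ref{lm:zero}, the
part of the lacuna within distance $R^2=3r/2$ of $\mu$ contains at most one
eigenvalue, namely $\mu-\sigma k_\e^2=\mu+\Od(\e^2)$. The lacuna has length
$2r+\Od(\e^2)$, so the two such parts cover it. This proves Theorem~\ref{th3}
except for items (1) and (2).

To prove item (2), let $\sigma=1$. By \eqref{newton}, the eigenvalue exists if
and only if $F(\e,0)<0$. In the definition of $T$ we take for $\vartheta$ the
solution with $y(0)=(0,h)^\top$ of the system \eqref{sys} with $q=0$. Then
$\vartheta=\Od(\e)$ on $[-x_0,x_0]$. So the kernel of $T$ is $\Od(\e)$, and
$I+VT$ is invertible. Direct differentiation gives
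\[
\Big(-\frac{d^2}{dx^2}+a-\mu\Big)Tf=f,\qquad
W(\phi,Tf)(\pm x_0)=\mp\frac12\int_{-x_0}^{x_0}\phi f\di x.
\]
Let $u_\pm$ be the solutions of \eqref{eq} corresponding to $y^\pm$ at $k=0$.
Then $u_\pm=\phi$ for $\pm x\geqslant x_0$, and $W(u_+,u_-)=F(\e,0)/h$. The sum
$u:=u_++u_-$ equals $2\phi+\Od(\e)$ on $[-x_0,x_0]$, and
\[
W(\phi,u)(\pm x_0)=\pm F(\e,0)/h.
\]
The function $u+TVu$ solves the same equation as $\phi$, so their Wronskian is
constant. It takes opposite values at $\pm x_0$ and hence vanishes. Thus
$u+TVu=c\phi$ with $c=2+\Od(\e)$, and $(I+VT)^{-1}V\phi=Vu/c$. Since
$W(\phi,u)'=V\phi u$,
\[
\int_\R\phi\,(I+VT)^{-1}V\phi\di x
=\frac1c\,W(\phi,u)\Big|_{-x_0}^{x_0}=\frac{2F(\e,0)}{ch}.
\]
This has the sign of $F(\e,0)$, and item (2) follows.

\section{Asymptotics for the eigenvalues in a finite lacuna}

It remains to prove Theorem~\ref{th4} and item (1) of Theorem~\ref{th3}. As
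$k_\e=\Od(\e)$, formula \eqref{fl} gives
\begin{equation}\label{tk}
\tau_\e=hk_\e\sqrt{2r}\,\big(1+\Od(\e^2)\big)=\Od(\e^2).
\end{equation}
The numbers $\tau_i^\pm$ are, by definition, the coefficients in the expansion of
$\tau_\e$ for $\sigma=\pm1$. If $\tau_\nu^\pm$ is the first nonzero one, then
$k_\e$ has the sign of $\tau_\nu^\pm$. Inserting \eqref{tk} into
$\lambda=\mu-\sigma k_\e^2$ gives \eqref{lpm}. So only \eqref{t2} and \eqref{t4}
have to be checked.

On $[-x_0,x_0]$ we have $y_\e=(v,w)^\top=(1,0)^\top+\Od(\e)$. Hence $s:=w/(hv)$
is bounded. By \eqref{sys} it solves the Riccati equation
\begin{equation}\label{ric}
s'=q\phi^2+2hq\phi\chi s+h^2(q-\gamma)\chi^2s^2,\qquad q=V+\sigma k_\e^2,
\end{equation}
so $s'$ is bounded too. By \eqref{tail}, \eqref{fl} and \eqref{tk},
\begin{equation}\label{bc}
s(\pm x_0)=\mp\frac{\sigma\tau_\e}{2rh^2}\big(1+\Od(\e^2)\big).
\end{equation}
Put $\theta:=x/h+2\alpha$. By \eqref{cs}, the functions $\phi^2$, $\phi\chi$ and
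$\chi^2$ equal $1+\cos\theta$, $\sin\theta$ and $1-\cos\theta$ up to $\Od(\e^2)$.
Thus $s'=V(1+\cos\theta)+2hVs\sin\theta+\Od(\e^2)$, and integration by parts
gives
\begin{equation}\label{s1}
s(x)=s(-x_0)+U(x)+hV(x)\sin\theta+\Od(\e^2).
\end{equation}
Taking $x=x_0$ and using \eqref{bc}, we find
$\tau_\e=-\sigma rh^2\int_\R V\di x+\Od(\e^4)$. This is \eqref{t2}.

Now let $\int_\R V\di x=0$, so that $U\in C_0^\infty(-x_0,x_0)$. Then
$\tau_\e=\Od(\e^4)$, whence $k_\e=\Od(\e^3)$ and $s(-x_0)=\Od(\e^2)$. We insert
\eqref{s1} into \eqref{ric} and integrate:
\begin{align*}
s\Big|_{-x_0}^{x_0}=\int_\R\Big(&V\phi^2+2hV(U+hV\sin\theta)\sin\theta
\\
&+h^2(V-2\sigma r)(1-\cos\theta)U^2\Big)\di x+\Od(\e^3).
\end{align*}
Every term is the product of a function from $C_0^\infty(\R)$ and a bounded
periodic function of $\xi$. By repeated integration by parts, the latter may be
replaced by its mean, with an error smaller than any power of $\e$. Since
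$\av{\phi^2}=1$ and $\int_\R VU^2\di x=\frac13\int_\R(U^3)'\di x=0$, we get
\[
s\Big|_{-x_0}^{x_0}=h^2\int_\R(V^2-2\sigma rU^2)\di x+\Od(\e^3).
\]
With \eqref{bc} this is \eqref{t4}.

At the left edge, $\tau_2^-$ has the sign of $\int_\R V\di x$. If this integral
vanishes, then $\tau_2^-=\tau_3^-=0$ and $\tau_4^->0$. This completes the proofs
of Theorems~\ref{th3} and~\ref{th4}.

Finally we compare our $\tau_i^\pm$ with those of \cite{B}. There they are
defined by requiring that a series of the form \eqref{ansatz} solve \eqref{eq}
formally. Theorem~\ref{th:ef} provides such a series whatever the sign of $k_\e$
is. The following lemma shows that every such series gives the same numbers.

\begin{lemma}\label{lm:id}
Let the formal series $\hat\lambda=\mu+\Od(\e)$ and
$\hat u(x,\xi)=\phi+\Od(\e)$ solve \eqref{eq}, with
$\hat u(x,\xi+1)=(-1)^n\hat u(x,\xi)$. Suppose that, for some series
$\hat\tau=\Od(\e^2)$, the product $\E^{\hat\tau|x|}\hat u$ is independent of $x$
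on each half-line $\pm x\geqslant x_0$. Then $\hat\tau$ and $\hat\lambda$ are the
expansions of $\tau_\e$ and $\mu-\sigma k_\e^2$.
\end{lemma}

\begin{proof}
We replace $k^2$ by $\hat z:=\sigma(\mu-\hat\lambda)$ in $A$, and also in $Y$,
$\Lambda$ and $B$ from the proof of Lemma~\ref{lm:fl}. Lemma~\ref{lm:sys} turns
$\hat u$ into a formal solution $\hat y=(1,0)^\top+\Od(\e)$ of \eqref{sys}, equal
to $\E^{\mp\hat\tau x}\hat p_\pm(\xi)$ for $\pm x\geqslant x_0$. Then
$\hat p_\pm(\xi)=\E^{\pm\e\hat\tau\xi}Y(\xi)\hat p_\pm(0)$, and periodicity gives
\[
h\Lambda\hat p_\pm(0)=\mp\hat\tau\hat p_\pm(0).
\]
Hence $\hat\tau^2=h^2\hat zB$. The series $\hat k:=\hat\tau/(h\sqrt B)=\Od(\e)$
thus satisfies $\hat k^2=\hat z$ and $\tau(\e,\hat k)=\hat\tau$. As $\Lambda_{12}$
is invertible, $\hat p_\pm$ is a multiple of $p(\xi,\e,\mp\hat k)$. By the
uniqueness in Lemma~\ref{lm:av}, $\hat y$ is a multiple of the series of $y^+$ and
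of the series of $y^-$ at $k=\hat k$. So $\sum\e^jF_j(\hat k)=0$. Since
$\dot F_0(0)\ne0$, this equation has only one power series solution without a
constant term, namely the expansion of $k_\e$.
\end{proof}

\end{document}
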